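\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{propsep}{Proposition \ref{prop:sep}}
\newtheorem*{propdome}{Proposition \ref{prop:dome}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CHAT}{\widehat{\CC}}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\el}{EL}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\PSL}{PSL}

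\title[The largest extremal length of a geodesic]{The largest extremal length of a geodesic of given hyperbolic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest extremal length that a simple closed geodesic of given hyperbolic length can have. It is attained only on a rectangular once-punctured torus and, among separating geodesics, only on a rectangular pillowcase. This gives the optimal form of Maskit's upper bound for every length and every finite topological type. We deduce the optimal form of the inequalities of Sugawa and Canary, which bound lengths in a hyperbolic $3$-manifold and on the boundary of its convex core by lengths on its conformal boundary.
\end{abstract}

\maketitle

\section{Introduction}

A simple closed geodesic $\gamma$ on a hyperbolic Riemann surface $X$ has a hyperbolic length $\ell$ and an \emph{extremal length} $\el(\gamma,X)$, the reciprocal of the largest modulus of an annulus around it. The standard tool for passing from one to the other is Maskit's inequality \cite{Maskit},
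\[
\frac{\ell}{\pi}\leq \el(\gamma,X)\leq \frac{\ell}{2}\,e^{\ell/2}.
\]
The upper bound comes from the collar lemma. Basmajian, Hakobyan and \v Sari\'c \cite{BHS} showed that the standard collar is inefficient for long geodesics. In a pair of pants with a seam of length bounded from below, they found a half-collar of modulus at least a constant times $e^{-\ell/2}$. To our knowledge, the best possible upper bound has not been determined.

We determine it here. Let $Q_s$ be the ideal hyperbolic quadrilateral with two opposite sides at distance $s$, and let $E(s)$ be the extremal distance between these sides in $Q_s$. Gluing the opposite sides of $Q_\ell$ without shear gives the \emph{rectangular punctured torus} $T_\ell$, and doubling $Q_{\ell/2}$ gives the \emph{pillowcase} $D_\ell$. In both, the common perpendicular of the two chosen sides yields a closed geodesic of length $\ell$, which we call \emph{horizontal}.

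\begin{thm}\label{thm:main}
Let $\gamma$ be a simple closed geodesic of length $\ell$ on any hyperbolic Riemann surface $X$.
\begin{enumerate}
\item We have
\[
\el(\gamma,X)\leq E(\ell)<\frac{\pi}{4}\,e^{\ell/2},
\]
and $\el(\gamma,X)=E(\ell)$ if and only if $(X,\gamma)$ is isometric to $T_\ell$ with its horizontal geodesic.
\item If $\gamma$ separates $X$, then
\[
\el(\gamma,X)\leq 2E(\ell/2)<\frac{\pi}{2}\,e^{\ell/4},
\]
and $\el(\gamma,X)=2E(\ell/2)$ if and only if $(X,\gamma)$ is isometric to $D_\ell$ with its horizontal geodesic.
\item Fix $\ell>0$ and an essential simple closed curve $\gamma$ on an orientable surface of finite type and negative Euler characteristic. The supremum of its extremal length over the finite-area hyperbolic structures in which it has length $\ell$ is $E(\ell)$ if $\gamma$ is non-separating, and $2E(\ell/2)$ if it is separating.
\end{enumerate}
\end{thm}

Part (2) applies in particular to every simple closed geodesic in a plane domain. Lemma \ref{lem:bounds} shows that
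\[
E(s)=\frac{s}{\pi}+O(s^2)\ \text{ as }s\to0,\qquad E(s)=\frac{\pi}{4}e^{s/2}+O(1)\ \text{ as }s\to\infty,
\]
so the constants $\pi/4$ and $\pi/2$ cannot be lowered.

The same function solves an extremal problem for Kleinian groups. Let $N$ be an orientable hyperbolic $3$-manifold with non-abelian fundamental group, and let $\gamma$ be a closed curve of Poincar\'e length $L$ on its conformal boundary $\partial_cN$. Denote by $\ell_N(\gamma)$ and $\ell_{\partial C}(\gamma)$ the infimal lengths of the corresponding homotopy classes in $N$ and on the boundary of the convex core. If $\partial_cN$ is incompressible, then $\ell_N(\gamma)\leq 2L$ by Bers \cite{Bers}, and even $\ell_{\partial C}(\gamma)\leq2L$ by Epstein, Marden and Markovic \cite{EMM}. No linear bound holds in general. Sugawa \cite{Sugawa} obtained a bound of order $Le^{L/2}$ for $\ell_N(\gamma)$, and Canary \cite{Canary} proved that
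\[
\ell_{\partial C}(\gamma)<45\,Le^{L/2}.
\]
See \cite[Section 2]{BCsurvey} for the history, including bounds that depend on an injectivity radius.

\begin{thm}\label{thm:kleinian}
Let $N$ be as above and let $L>0$. Every closed curve $\gamma$ of length at most $L$ on $\partial_cN$, simple or not, satisfies
\[
\ell_N(\gamma)\leq\ell_{\partial C}(\gamma)\leq 2\pi E(L)<\frac{\pi^2}{2}\,e^{L/2}.
\]
For every $L$, the supremum of $\ell_N(\gamma)$ over all such pairs $(N,\gamma)$ equals $2\pi E(L)$, even if only Schottky groups of rank two are allowed.
\end{thm}

\subsection*{The strategy}

Our test annuli are made of \emph{crowns}, that is, hyperbolic annuli bounded on one side by a closed geodesic and on the other by a chain of complete geodesics meeting at ideal spikes. The perpendiculars from the spikes cut the closed geodesic into arcs, called the \emph{gaps}. Theorem \ref{thm:main} is proved in three steps:
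\begin{enumerate}
\item bound the modulus of a crown from below in terms of its largest gap;
\item find disjoint crowns with small gaps on the two sides of $\gamma$;
\item show that the resulting bound is approached when the rest of the surface is pinched off.
\end{enumerate}

\subsection*{Plan of the proof}

We study $E$ and the two extremal surfaces in Section \ref{sec:models}. Step (1) is done in Section \ref{sec:modulus}, by transplanting a harmonic function from $Q_s$ to the crown.

Step (2) occupies Section \ref{sec:crowns}. For a non-separating curve, crowns with one spike suffice. These are closely related to the half-collars of \cite{BHS}. For a separating curve we need the following fact, whose proof uses the whole side of $\gamma$ rather than a single pair of pants.

\begin{propsep}
Each side of a separating simple closed geodesic of length $\ell$ contains an embedded crown with at most three spikes, all of whose gaps have length at most $\ell/2$.
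\end{propsep}

In Section \ref{sec:dome} we relate extremal length to the convex core.

\begin{propdome}
Every homotopically non-trivial simple closed curve $\gamma$ on $\partial_cN$ satisfies $\ell_{\partial C}(\gamma)\leq2\pi\el(\gamma,\partial_cN)$.
\end{propdome}

For an incompressible curve this follows from Koebe's theorem. For a compressible curve Koebe's theorem leaves an error term, which is cancelled by the total bending along the curve. In the same section we show how to pass from simple curves to all curves. Step (3), the cases of equality and Theorem \ref{thm:kleinian} are treated in Section \ref{sec:last}.

\section{Background}\label{sec:background}

Surfaces are orientable, and hyperbolic metrics are complete with curvature $-1$. A closed curve is \emph{essential} if it is homotopic neither to a point nor to a puncture. We refer to \cite{Ahlfors} and \cite{Buser} for the basic conformal and hyperbolic geometry.

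\subsection*{Annuli}

An annulus $A$ has \emph{modulus} $\Mod(A)=M$ if it is conformally equivalent to the flat cylinder $(\RR/\ZZ)\times(0,M)$. Its middle circle then has length $\pi/M$ in the hyperbolic metric of $A$. By the Dirichlet principle,
\[
\frac1{\Mod(A)}\leq\int_A|\nabla V|^2
\]
for every locally Lipschitz function $V$ that tends to $0$ at one end of $A$ and to $1$ at the other. If a curve divides $A$ into two annuli $A_\pm$, then \emph{Gr\"otzsch's inequality} says that $\Mod(A)\geq\Mod(A_+)+\Mod(A_-)$, with equality only if the curve is a horizontal circle of the flat cylinder.

\subsection*{Extremal length}

For a homotopically non-trivial simple closed curve $\gamma$, the extremal length $\el(\gamma,X)$ is the infimum of $1/\Mod(A)$ over the embedded annuli $A\subset X$ with core homotopic to $\gamma$. If $X$ is hyperbolic, of any topological type, and $\gamma$ is essential, then by the Jenkins--Strebel theorem \cite[Theorem 21.1]{Strebel} a unique annulus achieves the infimum. Its complement has measure zero, and its flat metric is induced by an integrable holomorphic quadratic differential on $X$.

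For essential simple closed curves on a surface of finite type, Minsky \cite[Lemma 5.1]{Minsky} proved that
\begin{equation}\label{eq:minsky}
\el(\alpha,X)\el(\beta,X)\geq i(\alpha,\beta)^2,
\end{equation}
where $i$ denotes the geometric intersection number.

\subsection*{The strip model}

We represent the hyperbolic plane as the strip $\HH=\{x+iy:|y|<\pi/2\}$ with the metric $|dz|/\cos y$. The real axis is a geodesic parametrized by arc length, and the vertical segments are its perpendiculars. For $p<q$, the geodesic from $p+i\pi/2$ to $q+i\pi/2$ has the equation
\begin{equation}\label{eq:geodesic}
\sin y=\frac{\cosh(x-(p+q)/2)}{\cosh((q-p)/2)}.
\end{equation}
We call $(p,q)$ its \emph{shadow}. Its distance $d$ to the real axis satisfies
\begin{equation}\label{eq:shadow}
\sinh(d)\sinh((q-p)/2)=1.
\end{equation}
Two such geodesics that do not cross have nested or disjoint shadows. In the nested case, the one with the smaller shadow lies higher.

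\subsection*{Convex hulls}

Let $F\subsetneq\CHAT$ be a closed set with at least three points. Its \emph{dome} is the boundary of its convex hull in $\HH^3$, or the double of the hull if $F$ lies on a circle. The path metric on each component of the dome is complete and hyperbolic. The \emph{nearest point retraction} $r_F$ sends $z\notin F$ to the point where growing horoballs based at $z$ first touch the hull \cite{EM}.

If $N=\HH^3/\Gamma$ has limit set $\Lambda$ and $\Omega=\CHAT\setminus\Lambda$, then $\partial_cN=\Omega/\Gamma$, and $\partial C(N)$ is the quotient of the dome of $\Lambda$ by $\Gamma$. The map $r_\Lambda$ descends to $r:\partial_cN\to\partial C(N)$. The numbers $\ell_{\partial C}(\gamma)$ and $\ell_N(\gamma)$ are the infimal lengths of curves homotopic to $r(\gamma)$ in $\partial C(N)$ and in $N$. Clearly $\ell_N\leq\ell_{\partial C}$.

Write $\rho_U$ for the hyperbolic density of a domain $U$. The \emph{Thurston metric} $\tau_F(z)$ is the infimum of $\rho_B(z)$ over the round disks $B\subset\CHAT\setminus F$ containing $z$. We have
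\begin{equation}\label{eq:koebe}
\tau_F\leq2\rho_U\quad\text{on every simply connected domain }U\subset\CHAT\setminus F.
\end{equation}
Indeed, after moving $z$ to $\infty$, this is Koebe's theorem that a continuum of logarithmic capacity $c$ lies in a closed disk of radius $2c$.

Suppose that $F$ is finite, so that the dome is an ideal polyhedron. Then $\tau_F$ is explicit (see \cite{KP,BC}). On the preimage of an open face, $r_F$ is an isometry for $\tau_F$. If an edge $e$ has exterior dihedral angle $\theta_e$, we can move its endpoints to $0$ and $\infty$ so that its preimage is the sector $0\leq\arg z\leq\theta_e$. On this sector the Thurston metric is $|dz|/|z|$, and $r_F(z)$ is the point of $e$ at height $|z|$.

By Rivin \cite[Theorem 0.1]{Rivin}, the angles $\theta_e$ add up to at least $2\pi$ along every simple cycle of the dual graph. Every edge cut contains such a cycle. Thus, for any partition of $F$ into non-empty sets $F'$ and $F''$,
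\begin{equation}\label{eq:rivin}
\sum_{e\text{ joins }F'\text{ to }F''}\theta_e\geq2\pi.
\end{equation}
This remains true for a doubled polygon, where a cut has at least two edges and all exterior angles equal $\pi$.

\section{The extremal surfaces}\label{sec:models}

In the strip model, we take
\[
Q_s=\left\{x+iy\in\HH:\ |x|<\frac s2,\ \ |\sin y|<\frac{\cosh x}{\cosh(s/2)}\right\}.
\]
By the definition of $E$, there is a conformal map
\[
\varphi_s:Q_s\to\left(-\tfrac{E(s)}2,\tfrac{E(s)}2\right)\times\left(-\tfrac12,\tfrac12\right)
\]
that sends each vertex to the corresponding corner. It extends to a homeomorphism of the Euclidean closures and commutes with the reflections in both axes. The function $E$ is continuous because $Q_s$ varies continuously as a Jordan quadrilateral. The following elementary bounds are enough for us; see \cite{Martin} for more on the moduli of ideal quadrilaterals.

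\begin{lem}\label{lem:bounds}
For every $s>0$,
\[
\frac\pi s-1\leq\frac1{E(s)}\leq\frac\pi s
\qquad\text{and}\qquad
\frac\pi2\sinh\frac s2-1\leq E(s)<\frac\pi4e^{s/2}.
\]
\end{lem}

\begin{proof}
The quadrilateral $Q_s$ lies between two rectangles of width $s$, of heights $\pi$ and
\[
2\arcsin\frac1{\cosh(s/2)}=\pi-2\int_0^{s/2}\frac{dt}{\cosh t}\geq\pi-s.
\]
This gives the first pair of inequalities.

By \eqref{eq:shadow}, the distance $s^*$ between the top and the bottom of $Q_s$ satisfies $\sinh(s/2)\sinh(s^*/2)=1$. Equivalently, $s^*=4\arctanh u$ with $u=e^{-s/2}$. Exchanging the two pairs of sides gives $E(s)=1/E(s^*)$, so $\pi/s^*-1\leq E(s)\leq\pi/s^*$. The second pair of inequalities now follows from $u<\arctanh u<u/(1-u^2)$.
\end{proof}

On $T_\ell$ and $D_\ell$, let $\gamma$ be the horizontal geodesic and let $\gamma^*$ be the closed geodesic coming from the imaginary axis. Their intersection number is $1$ on $T_\ell$ and $2$ on $D_\ell$.

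\begin{lem}\label{lem:models}
The extremal lengths of $\gamma$ and $\gamma^*$ are $E(\ell)$ and $1/E(\ell)$ on $T_\ell$, and $2E(\ell/2)$ and $2/E(\ell/2)$ on $D_\ell$.
\end{lem}

\begin{proof}
Up to punctures, $\varphi_\ell$ identifies $T_\ell$ with a flat rectangular torus of sides $E(\ell)$ and $1$, and $\varphi_{\ell/2}$ identifies $D_\ell$ with the double of a rectangle of sides $E(\ell/2)$ and $1$. The horizontal and vertical flat cylinders show that the stated values are upper bounds. On each surface their product is $i(\gamma,\gamma^*)^2$, so \eqref{eq:minsky} forces equality.
\end{proof}

\section{The modulus of a crown}\label{sec:modulus}

\begin{defn}
Let $P\subset\RR$ be the union of $n\geq1$ cosets of $\ell\ZZ$. The \emph{gaps} of $P$ are the components of $\RR\setminus P$. Let $W(P)\subset\HH$ be the open region bounded below by the real axis and above by the geodesics whose shadows are the gaps. The quotient $C(P)$ of $W(P)$ by $h(z)=z+\ell$ is a \emph{crown} with $n$ spikes and with base of length $\ell$. The points of $P/\ell\ZZ$ are the \emph{feet} of the spikes.
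\end{defn}

A crown with $n$ spikes has hyperbolic area $n\pi$.

Fix $s>0$, put $a=s/2$, and write $\varphi=\varphi_s=u+iv$. Repeated reflection in the vertical sides extends $\varphi$ to a conformal map from $W(a+s\ZZ)$ onto the horizontal strip $0<v<1/2$. The function $v$ is even and $s$-periodic in $x$. The top of $W(a+s\ZZ)$ is the graph of
\[
b(x)=\arcsin\frac{\cosh(\dist(x,s\ZZ))}{\cosh a}.
\]
We first show that the part of this region next to a spike carries less than its proportional share of the energy of $v$.

\begin{lem}\label{lem:energy}
The derivative $\varphi'$ is strictly decreasing on $[0,a]$. Moreover, for $0<t\leq a$,
\[
\int_{a-t}^a\int_0^{b(x)}|\nabla v|^2\,dy\,dx\leq\frac{t\,E(s)}{2s},
\]
and the inequality is strict if $t<a$.
\end{lem}

\begin{proof}
Fix $c\in(0,a)$. For $c\leq x\leq c+a$ we have
\[
\cos\frac{\pi(2c-x)}a-\cos\frac{\pi x}a=2\sin\frac{\pi c}a\,\sin\frac{\pi(x-c)}a\geq0.
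\]
So $2c-x$ is at least as close to $s\ZZ$ as $x$ is, and $b(2c-x)\leq b(x)$. The function $v(2c-x,y)-v(x,y)$ is therefore harmonic on
\[
\{c<x<c+a,\ 0<y<b(2c-x)\}
\]
and continuous on its closure. It vanishes on the bottom, on $x=c$ and, by periodicity, on $x=c+a$. On the top it equals $1/2-v\geq0$. By the maximum principle it is non-negative. Differentiating at $x=c$ gives $v_x(c,y)\leq0$ for $0<y<b(c)$.

The Cauchy--Riemann equations now give two facts. First, $u_y=-v_x\geq0$ in the part of $Q_s$ that lies in the first quadrant. Second, since $v_x$ vanishes on the real axis, $\varphi''(x)=v_{xy}(x,0)\leq0$ for $0<x<a$. The map $\varphi$ is analytic and not affine, so $\varphi'$ is strictly decreasing on $[0,a]$.

The integral in the statement is the area of the image under $\varphi$ of the region of integration. On this region we have $u(x,y)\geq u(x,0)\geq\varphi(a-t)$. The area is thus at most
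\[
\frac12\left(\frac{E(s)}2-\varphi(a-t)\right).
\]
By concavity, $\varphi(a-t)\geq(1-t/a)E(s)/2$, with strict inequality if $t<a$. The estimate follows.
\end{proof}

We now rearrange pieces of $v$, in the spirit of Dubinin's dissymmetrization \cite{Dubinin}.

\begin{prop}\label{prop:crown}
If a crown $C(P)$ has base of length $\ell$ and all its gaps have length at most $s$, then
\[
\Mod(C(P))\geq\frac{s}{2\ell E(s)},
\]
with equality if and only if all the gaps have length $s$.
\end{prop}

\begin{proof}
Extend $v$ by $1/2$ above the graph of $b$, and set
\[
V(x,y)=2v\bigl(a-\dist(x,P),\,y\bigr).
\]
This function is $\ell$-periodic in $x$, continuous for $0\leq y\leq\pi/2$, locally Lipschitz for $y<\pi/2$, and zero on the real axis.

Let $(p,q)$ be a gap. The geodesic with shadow $(p,q)$ lies on or above the one with shadow $(p,p+s)$. For $x$ in the left half of the gap, the height of the latter is $b(a-\dist(x,P))$ by \eqref{eq:geodesic}. The right half is symmetric. Hence $V=1$ along the top of $W(P)$.

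By Lemma \ref{lem:energy} with $t=(q-p)/2$, the energy of $V$ above this gap is at most $2(q-p)E(s)/s$, and strictly less if $q-p<s$. We sum over one period and apply the Dirichlet principle to obtain the inequality. If all gaps have length $s$, then a translate of $\varphi$ maps $C(P)$ onto a flat cylinder of height $1/2$ and circumference $\ell E(s)/s$, so equality holds.
\end{proof}

\begin{cor}\label{cor:monotone}
The function $E(s)/s$ is strictly increasing. In particular, $2E(\ell/2)<E(\ell)$.
\end{cor}

\begin{proof}
The crown $C(\ell\ZZ)$ has modulus $1/(2E(\ell))$. Apply Proposition \ref{prop:crown} to it with $s>\ell$.
\end{proof}

\section{Embedded crowns}\label{sec:crowns}

In this section, $\gamma$ is a simple closed geodesic of length $\ell$ on a hyperbolic surface $X$. An \emph{embedded crown} is the image of an injective local isometry $C(P)\to X$ that extends to an isometry from the base onto $\gamma$.

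\subsection{Non-separating curves}

\begin{prop}\label{prop:nonsep}
If $\gamma$ is non-separating, then there are two disjoint embedded crowns with one spike each, one on either side of $\gamma$.
\end{prop}

\begin{proof}
Choose a simple closed curve that crosses $\gamma$ once. A neighborhood of the union of the two curves is a one-holed torus. Its boundary is homotopically non-trivial, because $X$ is not a closed torus. So $\gamma$ lies in a one-holed torus whose boundary is a geodesic or a cusp. Cutting it along $\gamma$ gives a pair of pants with cuff lengths $\ell,\ell,\lambda$ for some $\lambda\geq0$.

The infinite side of $C(\ell\ZZ)$ has a midpoint, namely its closest point to the base. A horocyclic arc across the spike joins two points of this side that are symmetric about the midpoint. Glue two copies of $C(\ell\ZZ)$ along their infinite sides to form an oriented surface, with the midpoints at distance $\lambda/2$. A horocycle that crosses both spikes returns to the common side shifted by $\lambda$. Hence the end formed by the spikes is a cusp if $\lambda=0$, and is completed by a closed geodesic of length $\lambda$ otherwise. The completion is a pair of pants with cuff lengths $\ell,\ell,\lambda$, so it is isometric to the one found in $X$.
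\end{proof}

\subsection{Separating curves}

Suppose first that $Y$ is a compact hyperbolic surface whose boundary is the single geodesic $\gamma$. Let $\widehat Y$ be the closed topological surface obtained by capping $\gamma$ with a disk. It has positive genus. Put
\[
w=\arcsinh\frac1{\sinh(\ell/4)}.
\]
By \eqref{eq:shadow}, a geodesic above the real axis is at distance at least $w$ from it if and only if its shadow has length at most $\ell/2$.

\begin{lem}\label{lem:far}
Every essential simple closed curve in $\widehat Y$ is isotopic in $\widehat Y$ to a simple closed geodesic of $Y$ at distance at least $w$ from $\gamma$.
\end{lem}

\begin{proof}
The curve can be pushed off the cap and then straightened in $Y$. Among the simple closed geodesics of $Y$ that are isotopic to it in $\widehat Y$, let $\alpha$ be a shortest one. Let $\eta$ be a shortest path from $\gamma$ to $\alpha$. It is simple and meets these curves only at its endpoints, at right angles.

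The arc $\eta$ determines a pair of pants with cuffs $\gamma$, $\alpha$ and a third curve $\beta$. In $\widehat Y$, the curves $\alpha$ and $\beta$ bound an annulus. So $\beta$ can be straightened to a simple closed geodesic, possibly equal to $\alpha$, and $\length(\beta)\geq\length(\alpha)$ by the choice of $\alpha$. In the resulting geodesic pair of pants, $\eta$ is the seam from $\gamma$ to $\alpha$. Let $\eta'$ be the seam from $\gamma$ to $\beta$. The law of sines for right-angled hexagons gives
\[
\frac{\sinh(\length(\eta))}{\sinh(\length(\eta'))}=\frac{\sinh(\length(\beta)/2)}{\sinh(\length(\alpha)/2)}\geq1.
\]

Place one of the two hexagons in $\HH$ so that its side along $\gamma$ is $[0,\ell/2]$. Its sides along $\alpha$ and $\beta$ extend to disjoint geodesics, with shadows centered at the two ends of this interval. The hexagon lies on one side of each of these geodesics, so neither separates the other from the real axis. The shadows are therefore disjoint, and their lengths add up to at most $\ell$. Since $\eta$ is at least as long as $\eta'$, the shadow belonging to $\alpha$ has length at most $\ell/2$. Thus $\length(\eta)\geq w$.
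\end{proof}

\begin{prop}\label{prop:sep}
Each side of a separating simple closed geodesic of length $\ell$ contains an embedded crown with at most three spikes, all of whose gaps have length at most $\ell/2$.
\end{prop}

\begin{proof}
Let $Y$ be the closure of one side. We realize its universal cover as a convex set $\widetilde Y\subset\HH$ bounded below by the real axis. The deck group $G$ contains $h(z)=z+\ell$, which generates the stabilizer of the real axis. Since $\gamma$ is the whole boundary of $Y$, the group $G$ permutes the boundary geodesics of $\widetilde Y$ transitively.

Call a set $P\subset\RR$ \emph{admissible} for a Fuchsian group containing $h$ if
\begin{itemize}
\item $P$ is a union of at most three cosets of $\ell\ZZ$;
\item its gaps have length at most $\ell/2$;
\item $gW(P)\cap W(P)=\varnothing$ for every element $g\notin\langle h\rangle$ of the group.
\end{itemize}
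It suffices to find an admissible set for $G$. Indeed, if $W(P)$ were not contained in $\widetilde Y$, it would meet a boundary geodesic $g\RR$ with $g\notin\langle h\rangle$, and hence would meet $gW(P)$. So $W(P)\subset\widetilde Y$, and $C(P)$ embeds in $Y$.

\smallskip
\emph{The compact case.} Suppose that $Y$ is compact. Iterating an Anosov or pseudo-Anosov homeomorphism of $\widehat Y$ on an essential simple closed curve gives curves $\alpha_n$ such that, in $\widehat Y$, we have $i(\alpha_n,\delta)\to\infty$ for every essential simple closed curve $\delta$ \cite[Chapter 14]{FM}. By Lemma \ref{lem:far}, we may take the $\alpha_n$ to be geodesics of $Y$ at distance at least $w$ from $\gamma$. After passing to a subsequence, they converge in the Hausdorff topology to a geodesic lamination $\calL$ \cite[Chapter 3]{CB}, which is also at distance at least $w$ from $\gamma$.

Let $Z$ be the component of $Y\setminus\calL$ containing $\gamma$, and let $\widehat Z$ be its union with the cap. We claim that $\widehat Z$ is an open disk. Any simple closed curve $\delta\subset\widehat Z$ can be isotoped off the cap within $\widehat Z$. It is then disjoint from $\alpha_n$ for all large $n$, so it bounds a disk $\Delta\subset\widehat Y$. The set $\Delta\cap Y$ is a compact disk or a compact annulus around $\gamma$, and cannot contain a leaf of $\calL$. Since no leaf crosses $\delta$, we get $\Delta\subset\widehat Z$. Thus every simple closed curve in $\widehat Z$ bounds a disk there, which proves the claim.

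It follows that $Z$ is homeomorphic to $\gamma\times[0,1)$. The component $\widetilde Z$ of its preimage that contains the real axis therefore meets no other boundary geodesic of $\widetilde Y$, and $g\widetilde Z\cap\widetilde Z=\varnothing$ for $g\notin\langle h\rangle$.

The lifts of the leaves of $\calL$ have shadows of length at most $\ell/2$, and any two of these shadows are nested or disjoint. Hence the components of their union have length at most $\ell/2$. Let $P'$ be the complement of this union, a closed $\ell$-periodic set. Pick $p\in P'$, and let $q_1\leq p+\ell/2\leq q_2$ be the points of $P'$ nearest to $p+\ell/2$ on either side. Then $P=\{p,q_1,q_2\}+\ell\ZZ$ has gaps of length at most $\ell/2$.

Every shadow lies in a gap of $P$, so $W(P)$ meets no lifted leaf. A vertical segment from the real axis to a point of $W(P)$ can then leave $\widetilde Z$ neither through a leaf nor through another boundary geodesic of $\widetilde Y$. Thus $W(P)\subset\widetilde Z$, and $P$ is admissible.

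\smallskip
\emph{The general case.} The sets $P$ satisfying the first two conditions are parametrized by a compact subset of $(\RR/\ell\ZZ)^3$. If $P_j\to P$, then each compact subset of $W(P)$ lies in $W(P_j)$ for large $j$. Consequently, if $g_j\to g$ and $g_jW(P_j)\cap W(P_j)=\varnothing$ for all large $j$, then $gW(P)\cap W(P)=\varnothing$. In this sense, admissibility passes to limits.

If $G=\langle h\rangle$, take $P=(\ell/2)\ZZ$. Otherwise, $G$ is an increasing union of non-cyclic finitely generated subgroups containing $h$, and it suffices to treat each such subgroup $H$. The translates of the lower half of $\HH$ under $G$ are the components of $\HH\setminus\widetilde Y$, so this half projects to a funnel of $\HH/H$. Thus $\gamma$ is a boundary component of the convex core of $\HH/H$, which has finite area.

If this core has no cusps, glue a one-holed torus to each of its other boundary components. We get a compact surface bounded by $\gamma$ alone, whose Fuchsian group contains $H$. An admissible set for that group is admissible for $H$. If there are cusps, open them into boundary geodesics of length $\varepsilon$, keeping the other Fenchel--Nielsen coordinates fixed. The holonomy representations, normalized to fix $h$, converge to the inclusion of $H$ as $\varepsilon\to0$. Each has an admissible set, and we pass to a limit.
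\end{proof}

\section{Curves on the boundary of the convex core}\label{sec:dome}

\subsection{Simple curves}

Let $N=\HH^3/\Gamma$ be as in Theorem \ref{thm:kleinian}. The first case of the next proof is the argument behind the constant $2$ in \cite{Bers} and \cite{EMM}. Extremal length was used to bound $\ell_N$ in \cite{Sugawa}.

\begin{prop}\label{prop:dome}
Every homotopically non-trivial simple closed curve $\gamma$ on $\partial_cN$ satisfies $\ell_{\partial C}(\gamma)\leq2\pi\el(\gamma,\partial_cN)$.
\end{prop}

\begin{proof}
Let $A$ be an embedded annulus of finite modulus $M$ in the class of $\gamma$. Let $\widetilde A$ be a component of its preimage in $\Omega$, and let $c$ be a lift to $\widetilde A$ of the middle circle of $A$, traversed once. It is enough to show that $r_\Lambda\circ c$ has length at most $2\pi/M$.

Let $F_j\subset\Lambda$ be increasing finite sets with dense union. Their convex hulls increase to a dense subset of the hull of $\Lambda$. A Busemann function based at $z\in\Omega$ is proper on the hull of $\Lambda$ and has a unique minimum there, so $r_{F_j}(z)\to r_\Lambda(z)$ in $\HH^3$. Length is lower semicontinuous under pointwise convergence. It therefore suffices to bound the length of $r_F\circ c$ for $F=F_j$ with $j$ large.

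Suppose that $\gamma$ is non-trivial in $\Gamma$. As $\Gamma$ is torsion-free, $\widetilde A$ is the universal cover of $A$. The map $r_F$ is $1$-Lipschitz for $\tau_F$, so \eqref{eq:koebe} gives
\[
\length(r_F\circ c)\leq2\int_c\rho_{\widetilde A}\,|dz|=\frac{2\pi}M.
\]

Suppose now that $\gamma$ is trivial in $\Gamma$. Then $\widetilde A$ is an annulus of modulus $M$, which we identify with $(\RR/\ZZ)\times(0,M)$. Slitting it opposite any given point of $c$ produces a rectangle of sides $1$ and $M$ centered at that point. To compute the hyperbolic density at the center, write $M=K'/K$, where $K$ and $K'$ are the complete elliptic integrals of the first kind with moduli $\kappa$ and $\kappa'=\sqrt{1-\kappa^2}$. The Jacobi function $\sn$ maps $(-K,K)\times(-K',K')$ conformally onto
\[
\CC\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr).
\]
This domain has density $1$ at $\sn(0)=0$, and $\sn'(0)=1$. After rescaling, the density at the center of our rectangle is $2K$. By \eqref{eq:koebe}, the Thurston length of $c$ is at most $4K$.

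The defining integrals give $K\leq\pi/(2\kappa')$ and $K'\leq\pi/(2\kappa)$. Hence $(\pi/2K)^2+(\pi/2K')^2\geq1$, that is,
\begin{equation}\label{eq:elliptic}
(4K)^2\leq(2\pi/M)^2+(2\pi)^2.
\end{equation}

The Jordan curve $c$ is not null-homotopic in $\Omega$, so for large $j$ it splits $F$ into two non-empty sets. If an edge $e$ joins these sets, then $c$ meets every ray of the sector $r_F^{-1}(e)$. The variation of $\arg z$ along the part of $c$ in that sector is then at least $\theta_e$. By \eqref{eq:rivin}, the sum of these variations over all sectors is at least $2\pi$.

In a sector, the Thurston line element is $\sqrt{(d\log|z|)^2+(d\arg z)^2}$, and $|d\log|z||$ is the line element of $r_F\circ c$. Outside the sectors, $r_F$ is an isometry. Minkowski's inequality thus yields
\[
\length(r_F\circ c)^2+(2\pi)^2\leq\left(\int_c\tau_F\,|dz|\right)^2\leq(4K)^2.
\]
Together with \eqref{eq:elliptic}, this gives $\length(r_F\circ c)\leq2\pi/M$.
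\end{proof}

\subsection{Non-simple curves}

For a representation $\sigma$ into $\PSL_2(\CC)$, let $\ell_\sigma(g)$ be the translation length of $\sigma(g)$ in $\HH^3$. The next two lemmas adapt Thurston's reduction to simple curves \cite[Section 3]{Thurston} so that only curves of bounded length are involved. Taking absolute values of complex shear coordinates to dominate a representation is also the method of \cite{GuptaSu}.

\begin{lem}\label{lem:pants}
Let $\sigma_0$ be the holonomy of a hyperbolic pair of pants whose cuffs $c_1,c_2,c_3$ have lengths $\ell_1,\ell_2,\ell_3\geq0$.
\begin{enumerate}
\item Let $k\geq1$, and let $\sigma$ be a representation of the same group into $\PSL_2(\CC)$ with $\ell_\sigma(c_i)\leq k\ell_i$ for all $i$. Then $\ell_\sigma(g)\leq k\ell_{\sigma_0}(g)$ for all $g$.
\item If $g$ is not conjugate to a power of a cuff, then for all $i$,
\[
2\cosh(\ell_{\sigma_0}(g)/2)\geq2\cosh(\ell_i/2)+1.
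\]
\end{enumerate}
\end{lem}

\begin{proof}
Arrange that $c_1c_2c_3=1$. The group is free, so any representation lifts to $\mathrm{SL}_2(\CC)$. Write
\[
\tr c_1=x_1+x_1^{-1},\qquad\tr c_2=x_2+x_2^{-1},\qquad\tr c_3=-(x_3+x_3^{-1}).
\]
By Fricke's theorem, $\tr g$ is a polynomial with integer coefficients in these three traces. It is thus an integer Laurent polynomial in $x=(x_1,x_2,x_3)$, invariant under each inversion $x_i\mapsto1/x_i$. Hyperbolic pairs of pants correspond to $x_i=e^{\ell_i/2}$.

Cut such a pair of pants into two spiralling ideal triangles. The shears are linear forms in the $\ell_i$. Up to sign and conjugation, the holonomy of $g$ is a fixed product of matrices of the forms
\[
\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
where $t$ is a shear \cite{Fock}. So $|\tr g|$ is a finite sum of exponentials of linear forms in the $\ell_i$. The sign of $\tr g$ is constant for $\ell_i>0$, and distinct exponentials are linearly independent. Hence $\tr g=\pm S_g(x)$, where the Laurent polynomial $S_g$ has non-negative integer coefficients. The function $S_g(e^{t_1},e^{t_2},e^{t_3})$ is even and convex in each $t_i$, so it is non-decreasing in each $|t_i|$.

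For (1), let $x$ be the parameters of $\sigma$ and put $y_i=e^{\ell_i/2}$. The hypothesis says that $\bigl|\log|x_i|\bigr|\leq k\log y_i$. Therefore
\[
|\tr\sigma(g)|\leq S_g(|x_1|,|x_2|,|x_3|)\leq S_g(y_1^k,y_2^k,y_3^k)\leq S_g(y)^k=|\tr\sigma_0(g)|^k.
\]
The third inequality holds because $k\geq1$ and $S_g$ is a sum of monomials with coefficient $1$, repetitions allowed. Apply this to $g^n$, and take the upper limit of $2/n$ times the logarithm.

For (2), we may take $i=1$. By monotonicity, it suffices to show that $S_g(t,1,1)\geq t+t^{-1}+1$ for $t\geq1$. Since $g$ is hyperbolic on the thrice-punctured sphere, the integer $S_g(1,1,1)$ is at least $3$. Next, the pair of pants with cuff lengths $\ell,0,0$ is one half of $D_\ell$. There, $g$ must cross $\gamma^*$, because the complement of $\gamma\cup\gamma^*$ consists of once-punctured disks. As $\ell\to\infty$, the length of $\gamma^*$ tends to $0$, so that of $g$ tends to infinity by the collar lemma. Thus $S_g(t,1,1)$ is not constant, and contains a term $t^m+t^{-m}$ with $m\geq1$. We conclude that
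\[
S_g(t,1,1)\geq S_g(1,1,1)+t^m+t^{-m}-2\geq t+t^{-1}+1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:reduction}
Let $X$ be a hyperbolic surface with length function $\ell_X$, let $\sigma:\pi_1(X)\to\PSL_2(\CC)$ be a representation, and let $k\geq1$ and $L>0$. Suppose that $\ell_\sigma(g)\leq k\ell_X(g)$ whenever $\ell_X(g)\leq L$ and $g$ is represented by a simple closed curve, possibly around a cusp. Then the same inequality holds for every $g$ with $\ell_X(g)\leq L$.
\end{lem}

\begin{proof}
Otherwise, choose a counterexample $g$ for which the integer part of $2\cosh(\ell_X(g)/2)$ is smallest. After taking a root, we may assume that $g$ is not a proper power. Primitive parabolic elements are represented by simple curves, so $g$ is represented by a closed geodesic with a transverse self-intersection. This point divides the geodesic into two loops $g_1$ and $g_2$, with $g=g_1g_2$.

The axes of $g_1g_2$ and $g_2g_1$ cross, so $\langle g_1,g_2\rangle$ is not cyclic. As a torsion-free Fuchsian group, it is then free with basis $g_1,g_2$. The corresponding cover of $X$ is a one-holed torus or a three-holed sphere, and the geodesic lifts to it with its self-intersection. On a one-holed torus, every automorphism of the fundamental group is induced by a homeomorphism (Nielsen). Every member of a basis, such as $g_1g_2$, is therefore represented by a simple geodesic there. So the cover is a three-holed sphere, and $g$ is not conjugate to a power of a cuff of its convex core.

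By Lemma \ref{lem:pants}(2) and the choice of $g$, the three cuffs have length less than $L$ and are not counterexamples. By Lemma \ref{lem:pants}(1), neither is $g$.
\end{proof}

\section{Completing the proofs}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=\ell$ if $\gamma$ is non-separating and $s=\ell/2$ if it is separating. Propositions \ref{prop:nonsep} and \ref{prop:sep} give disjoint embedded crowns $C_\pm$ on the two sides of $\gamma$, with gaps of length at most $s$. Let $A=C_+\cup\gamma\cup C_-$. By Gr\"otzsch's inequality and Proposition \ref{prop:crown},
\begin{equation}\label{eq:chain}
\frac1{\el(\gamma,X)}\geq\Mod(A)\geq\Mod(C_+)+\Mod(C_-)\geq\frac{s}{\ell E(s)}.
\end{equation}
With Corollary \ref{cor:monotone} and Lemma \ref{lem:bounds}, this proves the inequalities in (1) and (2). It also shows that equality in (1) requires $\gamma$ to be non-separating.

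\smallskip
\emph{Equality.} The bounds are attained on $T_\ell$ and $D_\ell$ by Lemma \ref{lem:models}. Conversely, suppose that equality holds throughout \eqref{eq:chain}. Then all gaps have length $s$, the curve $\gamma$ is a horizontal circle of $A$, and $A$ is the Jenkins--Strebel annulus.

The flat metric of $A$ restricts on each crown to the one given by $\varphi_s$, up to scale. By Lemma \ref{lem:energy} and symmetry, its density along $\gamma$ with respect to hyperbolic length is smallest exactly at the feet of the spikes. Hence $C_+$ and $C_-$ have the same feet. Also, $A$ has full measure, so $X$ has area $2\pi$ in the non-separating case and $4\pi$ in the separating case.

In the non-separating case, $X$ has positive genus, so it is a once-punctured torus. Thus $\lambda=0$ in the proof of Proposition \ref{prop:nonsep}, and the infinite sides of the crowns are glued without shear. Since the feet agree, $X$ is $T_\ell$ and $\gamma$ is horizontal.

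In the separating case, each side of $\gamma$ has area $2\pi$. The ray perpendicular to $\gamma$ from a foot into its spike has finite flat length. The quadratic differential has at most simple poles at the punctures, so this ray converges in the compactification of $X$. Being a complete hyperbolic geodesic ray, it must converge to a puncture. Each side is therefore a twice-punctured disk, and its two rays, which are simple, are its two seams ending on $\gamma$. The seams from the two sides have the same feet, so $X$ is $D_\ell$ and $\gamma$ is horizontal.

\smallskip
\emph{Sharpness.} As in \cite[Section 6]{DFB}, we obtain a lower bound by applying Minsky's inequality to an annulus around a transverse curve. Extend $\gamma$ to a pants decomposition in which the pants adjacent to $\gamma$ form a one-holed torus if $\gamma$ is non-separating, and a four-holed sphere if it is separating. Choose hyperbolic structures $X_j$ in which $\gamma$ has length $\ell$ and twist zero, while the lengths of all other curves of the decomposition tend to $0$.

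The piece containing $\gamma$ converges to $X_\infty=T_\ell$ or $D_\ell$. In particular, every compact subsurface of $X_\infty$ embeds in $X_j$ for large $j$, compatibly with the markings and with quasiconformal dilatation tending to $1$. Applying this to compact annuli around $\gamma^*$ gives
\[
\limsup_{j\to\infty}\el(\gamma^*,X_j)\leq\el(\gamma^*,X_\infty).
\]
By \eqref{eq:minsky} and Lemma \ref{lem:models},
\[
\liminf_{j\to\infty}\el(\gamma,X_j)\geq\frac{i(\gamma,\gamma^*)^2}{\el(\gamma^*,X_\infty)}=\frac{\ell E(s)}s.
\]
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kleinian}]
Let $X$ be the component of $\partial_cN$ containing $\gamma$. Let $\sigma$ be the composition of $r_*$ with the Fuchsian holonomy of the corresponding component of $\partial C(N)$, so that $\ell_\sigma=\ell_{\partial C}$. Put $k=2\pi E(L)/L$, which is at least $2$ by Lemma \ref{lem:bounds}.

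If $\alpha$ is a simple closed geodesic of length $\ell\leq L$ on $X$, then Proposition \ref{prop:dome}, Theorem \ref{thm:main} and Corollary \ref{cor:monotone} give
\[
\ell_\sigma(\alpha)\leq2\pi\el(\alpha,X)\leq2\pi E(\ell)\leq k\ell.
\]
A simple closed curve around a cusp has extremal length $0$, so $\ell_\sigma$ vanishes on it by Proposition \ref{prop:dome}. Lemma \ref{lem:reduction} now gives $\ell_{\partial C}(\gamma)\leq kL=2\pi E(L)$.

To see that this is optimal, let $0<L_0<L$ and let $g(z)=\mu z$, where $\log\mu=2\pi E(L_0)$. The quotient of $U=\CC^*\setminus\mu^\ZZ$ by $\langle g\rangle$ is a flat rectangular torus of sides $\log\mu$ and $2\pi$ with one puncture. It is therefore conformally equivalent to $T_{L_0}$. The segment $I=[-\mu,-1]$ projects to the horizontal geodesic, so it has length $L_0$ in $U$.

Let $B_\varepsilon$ be the closed disk of small radius $\varepsilon$ about $1$. Choose two disjoint closed round disks in its interior, and a M\"obius map $f_\varepsilon$ sending the exterior of one onto the interior of the other. Then $\langle g,f_\varepsilon\rangle$ is a Schottky group of rank two, and its domain of discontinuity contains
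\[
U_\varepsilon=\CC^*\setminus\bigcup_{n\in\ZZ}g^n(B_\varepsilon).
\]
As $\varepsilon\to0$, the domains $U_\varepsilon$ increase to $U$, so their hyperbolic metrics converge to that of $U$ uniformly on $I$. By the Schwarz lemma, for small $\varepsilon$ the segment $I$ projects to a closed curve of length less than $L$ on the conformal boundary. The corresponding geodesic in the $3$-manifold has length $\log\mu=2\pi E(L_0)$. Letting $L_0\to L$ completes the proof.
\end{proof}

\end{document}
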